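\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\F}{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Symmetric configurations for $\sigma$-games on grid graphs: a short proof by squaring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Florence and Meunier which
decides when a $\sigma$-game on a rectangular grid reaches all doubly
symmetric configurations. The configurations form a ring, in which the
game is multiplication by an element $u$. We show that the symmetric ones
are all reachable exactly when $uz=0$ implies $z^2=0$, and we test this by
differentiating the equation $uz=0$. The criterion is valid in every
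dimension. For the two usual neighborhoods, it also settles the
$\sigma^-$-game with all sizes odd.
\end{abstract}

\maketitle

\section*{Introduction}

Put a lamp and a button at each vertex of a graph, with all the lamps off.
In the \emph{$\sigma^+$-game}, a button switches its own lamp and those of
the neighboring vertices. In the \emph{$\sigma^-$-game}, it switches only
those of the neighbors. Which patterns of light can you reach? Sutner
\cite{Su89} showed that in the $\sigma^+$-game you can always light every
lamp. In the $\sigma^-$-game this already fails on a triangle.

\medskip

Grid graphs have received particular attention; see \cite{BaRa96,Su00} for
the invertibility of the game and \cite{GoKl07} for the all-on problem. A
grid has two usual notions of neighborhood. For $\square$, neighboring
cells share a side, and for $\boxtimes$ a common corner is enough.
Vaillant conjectured that the $\sigma^-$-game with the
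$\boxtimes$-neighborhood fails to light the whole $n\times m$ grid exactly
when $n$ and $m$ are odd and $v_2(n+1)=v_2(m+1)$, where $v_2$ is the
$2$-adic valuation. Florence and Meunier \cite{FM} deduced this from their
main theorem, restated below as Theorem \ref{thm:main}. It covers a large
class of games and all the \emph{doubly symmetric} configurations, that
is, those fixed by the horizontal and vertical reflections of the grid.

\medskip

Their proof is the only one that we know of. It reduces the question to
the divisibility of a central configuration, extends scalars, and splits
the ring of configurations into local rings. A change of variables gives a
divisibility test in each local ring, after the equation of the game has
been adjusted at simple roots. The test is then checked at every pair of
roots, by comparing multiplicities according to the parities of $n$ and
$m$.

We prove the same theorem without these steps. Our starting point is that
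squaring a configuration amounts to folding the grid in four. For the game
given by multiplication by $u$, this yields the following criterion
(Proposition \ref{prop:square}).

\medskip

\emph{All doubly symmetric configurations are reachable if and only if
$uz=0$ implies $z^2=0$.}

\medskip

Now if $uz=0$, then $(Du)z^2=0$ for every derivation $D$. This identity
disposes at once of all pairs of roots other than $(0,0)$. At $(0,0)$ we
use the fact that $X+Y$ divides $X^p+Y^p$ in characteristic $2$. The
complete proof occupies Section \ref{sec:two}.

Some ingredients are not ours. The use of Chebychev polynomials is
classical \cite{BaRa96,Su00}, and so is the duality between kernel and
image which underlies Sutner's theorem. The ring of configurations, the
multiplicity in Lemma \ref{lem:cheb}(ii), and the idea of writing
$u=xf+yg$ at the origin are all found in \cite{FM}. We include proofs of
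what we use.

\medskip

Section \ref{sec:d} is a complement on $d$-dimensional grids and plays no
part in the proof of the main theorem. We recover there the result of
\cite{FM} on $\sigma^+$-games. We then solve the $\sigma^-$-game for
$\square$ and $\boxtimes$, including the case where $d\geq3$ and all sizes
are odd, which was left open in \cite{FM}.

\section{Notation and first facts}\label{sec:notation}

Number the cells of the $n\times m$ grid by the pairs $(i,j)$ with
$0\leq i<n$ and $0\leq j<m$. A \emph{configuration} is a vector over
$\F_2$ indexed by the cells. A \emph{game} is a linear map sending a
configuration of pressed buttons to the resulting configuration of lit
lamps, and the elements of its image are called \emph{reachable}. In the
elementary game $J_n$, the button $(i,j)$ switches those of the cells
$(i\pm1,j)$ which lie in the grid. The game $J_m$ does the same in the
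second coordinate.

The Chebychev polynomials modulo $2$ are defined in $\F_2[X]$ by
\[
Q_{-1}=0,\qquad Q_0=1,\qquad Q_{i+1}=XQ_i+Q_{i-1}.
\]
Let $x$ and $y$ be the classes of $X$ and $Y$ in the ring
\[
A=\F_2[X,Y]/(Q_n(X),Q_m(Y))=\F_2[X]/(Q_n)\otimes\F_2[Y]/(Q_m).
\]
Since $Q_i$ has degree $i$, the products $Q_i(x)Q_j(y)$ indexed by the
cells form a basis of $A$. We use this basis to identify $A$ with the
space of configurations. The recurrence then says that $J_n$ and $J_m$ are
the multiplications by $x$ and $y$.

A game commuting with $J_n$ and $J_m$ is therefore $A$-linear, so it is
the multiplication by some $u\in A$. We call it \emph{the game $u$}. Its
matrix is a polynomial in two commuting symmetric matrices, hence is
symmetric. For the scalar product in which the cells are orthonormal, it
follows that
\begin{equation}\label{eq:dual}
uA=\{z\in A: uz=0\}^{\perp}.
\end{equation}
Indeed, the left side is contained in the right side, and their dimensions
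agree.

\section{Doubly symmetric configurations in dimension $2$}\label{sec:two}

\subsection{The square of a configuration}

\begin{prop}\label{prop:square}
The game $u$ reaches all doubly symmetric configurations if and only if
every $z\in A$ with $uz=0$ satisfies $z^2=0$.
\end{prop}

\begin{proof}
By \eqref{eq:dual}, it suffices to show that a configuration $z$ is
orthogonal to all doubly symmetric configurations if and only if $z^2=0$.

Each of the two reflections of the grid commutes with $J_n$ and $J_m$, so
it is the multiplication by some $\rho\in A$, and $\rho^2=1$. Hence cells
in the same orbit under the reflections have the same square in $A$. Each
orbit contains exactly one cell $(i,j)$ with $2i<n$ and $2j<m$. Let
$c_{ij}\in\F_2$ be the scalar product of $z$ with the indicator vector of
that orbit. Squaring is additive, so
\[
z^2=\sum_{2i<n,\ 2j<m}c_{ij}\,Q_i(x)^2Q_j(y)^2 .
\]
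The polynomials $Q_i(X)^2$ occurring here have distinct degrees below $n$,
and the $Q_j(Y)^2$ have distinct degrees below $m$. Their products are
thus linearly independent in $A$, and $z^2=0$ if and only if all the
$c_{ij}$ vanish. This proves the claim, because the indicator vectors of
the orbits span the doubly symmetric configurations.
\end{proof}

\subsection{Two facts on Chebychev polynomials}

\begin{lem}\label{lem:cheb}
Let $n\geq1$.
\begin{enumerate}
\item[(i)] We have $XQ_n'=nQ_n$. In particular, every nonzero root of
$Q_n$ is a multiple root.
\item[(ii)] The multiplicity of $0$ as a root of $Q_n$ is
$2^{v_2(n+1)}-1$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, all exponents in $Q_n$ have the parity of $n$, which gives
(i). The recurrence also gives
\[
(T+T^{-1})\,Q_n(T+T^{-1})=T^{n+1}+T^{-n-1}.
\]
For $k\geq1$, the function $T^k+T^{-k}=T^{-k}(T^k+1)^2$ vanishes to order
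$2\cdot2^{v_2(k)}$ at $T=1$. Comparing the orders of the two sides gives
(ii).
\end{proof}

\subsection{The main theorem and its proof}

\begin{thm}[Florence and Meunier {\cite[Theorem 2.8]{FM}}]\label{thm:main}
Consider a game on the $n\times m$ grid which commutes with $J_n$ and
$J_m$, and write it as $u=U(x,y)$ with $U\in\F_2[X,Y]$. Suppose that every
common zero $(\alpha,\beta)$ of $Q_n(X)$, $Q_m(Y)$ and $U$ over the
algebraic closure $\overline{\F}_2$ satisfies
\begin{equation}\label{eq:H}\tag{H}
\begin{aligned}
\partial_XU(\alpha,\beta)&\neq0\quad\text{if $\alpha$ is a multiple root of $Q_n$},\\
\partial_YU(\alpha,\beta)&\neq0\quad\text{if $\beta$ is a multiple root of $Q_m$}.
\end{aligned}
\end{equation}
Then there is an unreachable doubly symmetric configuration if and only if
\begin{equation}\label{eq:E}\tag{E}
\text{$n$ and $m$ are odd},\qquad U(0,0)=0,\qquad\text{and}\qquad
v_2(n+1)=v_2(m+1).
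\end{equation}
\end{thm}

\begin{rem}
The usual $\sigma^-$-games are $U=X+Y$ for $\square$ and
$U=1+(1+X)(1+Y)$ for $\boxtimes$. In both cases, neither partial
derivative vanishes at a zero of $U$, so \eqref{eq:H} holds. Vaillant's
conjecture follows, since reaching the all-on configuration is equivalent
to reaching all doubly symmetric ones (Lemma \ref{lem:allon}).
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $Q_n=X^pa(X)$ and $Q_m=Y^qb(Y)$ with $a(0)=b(0)=1$. By Lemma
\ref{lem:cheb}(ii), the integers $p+1$ and $q+1$ are powers of $2$, and
\eqref{eq:E} says that $U(0,0)=0$ and $p=q>0$. Whenever $U(0,0)=0$, we
choose polynomials $f,g$ with $U=Xf+Yg$. Then $f(0,0)$ and $g(0,0)$ are
the partial derivatives of $U$ at the origin. We keep the letters
$a,b,f,g$ for the classes in $A$, so that $x^pa=y^qb=0$.

By Proposition \ref{prop:square}, we must show that \eqref{eq:E} holds if
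and only if some $z\in A$ satisfies $uz=0$ and $z^2\neq0$.

\medskip

\noindent\emph{Suppose that such a $z$ exists.} The annihilator $I$ of
$z^2$ is a proper ideal of the finite ring $A$, so $A/I$ maps onto a
finite field. Hence there are roots $\alpha$ of $Q_n$ and $\beta$ of $Q_m$
in $\overline{\F}_2$ such that all elements of $I$ vanish at
$(\alpha,\beta)$. Among them is $u$.

By Lemma \ref{lem:cheb}(i), the operator $X\partial_X$ preserves the ideal
$(Q_n(X),Q_m(Y))$, so it induces a derivation $D$ of $A$. We have
\begin{equation}\label{eq:leibniz}
(Du)\,z^2=z\,D(uz)-(uz)\,Dz=0 .
\end{equation}
Thus $Du\in I$, and $\alpha\,\partial_XU(\alpha,\beta)=0$. A nonzero
$\alpha$ would be a multiple root and would contradict \eqref{eq:H}. So
$\alpha=0$, and likewise $\beta=0$. This shows that $U(0,0)=0$ and
$p,q>0$.

It remains to exclude $p\neq q$, say $p<q$. In that case $q\geq2p+1\geq3$,
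so $g(0,0)=1$ by \eqref{eq:H}. Put $t=ag^pz$. From $ygz=xfz$ we get
\[
y^pt=a(yg)^pz=a(xf)^pz=0 .
\]
Expand $t=\sum_{i<n}x^i\,t_i(y)$. Then $Q_m$ divides each $Y^pt_i(Y)$, so
$t$ is a multiple of $y^{q-p}$, hence of $y^p$. As $y^p$ also kills $t$,
we have $t^2=0$. So $(ag^p)^2$ belongs to $I$. But it takes the value $1$
at $(\alpha,\beta)=(0,0)$, a contradiction.

\medskip

\noindent\emph{Conversely, suppose that \eqref{eq:E} holds.} Then $p=q$ is
odd. Put
\[
z=ab\sum_{i+j=p-1}(xf)^i(yg)^j .
\]
Multiplying by $u=xf+yg$ gives $uz=ab\bigl((xf)^p+(yg)^p\bigr)=0$. When we
square $z$ term by term, the terms with $i\neq j$ vanish, since they have
$2i\geq p$ or $2j\geq p$. What is left is
\[
z^2=ab(fg)^{p-1}s,\qquad\text{where }s=(x^{p-1}a)(y^{p-1}b).
\]
Here $s\neq0$, because its two factors have degrees $n-1$ and $m-1$. The
polynomial $ab(fg)^{p-1}$ has constant term $1$: this is clear for $p=1$,
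and follows from \eqref{eq:H} for $p>1$. Since $xs=ys=0$, we conclude that
$z^2=s\neq0$.
\end{proof}

\section{Completely symmetric configurations in dimension $d$}\label{sec:d}

On the $n_1\times\dots\times n_d$ grid, a configuration is
\emph{completely symmetric} if it is fixed by the reflection in each
coordinate. The ring of configurations is now
\[
A=\F_2[X_1,\dots,X_d]/(Q_{n_1}(X_1),\dots,Q_{n_d}(X_d)).
\]
Section \ref{sec:notation} and Proposition \ref{prop:square} remain valid,
with the same proofs and $d$ indices in place of two. Let $\omega\in A$ be
the all-on configuration.

\begin{lem}\label{lem:allon}
Every completely symmetric configuration is a multiple of $\omega$. Hence
a game $u\in A$ reaches all of them if and only if it reaches $\omega$.
\end{lem}

\begin{proof}
The indicator vector of an orbit is a product of one-dimensional ones, and
$\omega$ factors in the same way, so we may assume $d=1$. Let
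$e_0=1,e_1,\dots,e_{n-1}$ be the cells. The reflection is the
multiplication by $e_{n-1}$. Counting neighbors, as in
\cite[Lemma 3.2]{FM}, gives $x\omega=e_0+e_{n-1}$. Therefore
$e_ix\omega=e_i+e_{n-1-i}$. These elements, together with $\omega$, span
the symmetric configurations.
\end{proof}

\begin{thm}[{\cite[Theorem 3.1]{FM}}]
A game $u\in A$ in which each button switches its own lamp reaches all
completely symmetric configurations.
\end{thm}

\begin{proof}
We follow the standard proof of Sutner's theorem. The matrix of $u$ is
symmetric with ones on the diagonal, so
$\langle z,uz\rangle=\langle z,\omega\rangle$ for all $z$. By
\eqref{eq:dual}, $\omega$ is reachable, and Lemma \ref{lem:allon} applies.
\end{proof}

We end with the $\sigma^-$-games, given by $u=\sum_i x_i$ for $\square$
and $u=1+\prod_i(1+x_i)$ for $\boxtimes$. The cancellation of pairs in the
proof below is modeled on a classical fact \cite{Gr62}, which we do not
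need to invoke: in characteristic $2$, the tensor square of a unipotent
Jordan block of size $2^j-1$ consists of one block of size $1$ and blocks
of size $2^j$.

\begin{thm}
For the $\sigma^-$-game with the $\square$- or the
$\boxtimes$-neighborhood, there is an unreachable completely symmetric
configuration if and only if all the $n_i$ are odd and each integer
$j\geq2$ occurs an even number of times among
$v_2(n_1+1),\dots,v_2(n_d+1)$.
\end{thm}

\begin{proof}
Call $z$ an \emph{obstruction} if $uz=0$ and $z^2\neq0$. We have to decide
whether $A$ contains one. If $uz=0$, then \eqref{eq:leibniz} for the
derivation $X_i\partial_{X_i}$ gives $x_iz^2=0$; for $\boxtimes$, multiply
the identity by $1+x_i$ and use $uz=0$. If some $n_i$ is even, then $x_i$
is invertible and there is no obstruction.

Assume that all the $n_i$ are odd, ordered so that the numbers
$r_i=2^{v_2(n_i+1)}$ are nondecreasing. Put
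\[
R_k=\F_2[X_1,\dots,X_k]/(X_1^{r_1-1},\dots,X_k^{r_k-1}),
\]
and let $u_k\in R_k$ be given by the formula for $u$ in the first $k$
variables. Obstructions in $R_k$ are understood with respect to $u_k$. By
the Chinese remainder theorem, $A$ is the product of $R_d$ and of rings in
each of which some $x_i$ is invertible. In the latter rings, the square of
an obstruction of $A$ vanishes. So $A$ contains an obstruction if and only
if $R_d$ does.

For $k\geq1$ we have $u_k^{r_k}=0$, since $u_k$ has no constant term and
$r_k$ is a power of $2$. Moreover, up to a unit, $u_k$ equals $x_k+v$ for
a unit multiple $v$ of $u_{k-1}$ in $R_{k-1}$. Indeed, take $v=u_{k-1}$
for $\square$ and $v=u_{k-1}/(1+u_{k-1})$ for $\boxtimes$.

We now argue by induction on $d$. If $d=0$ or $r_d=2$, then $R_d=\F_2$ and
$u_d=0$, so $1$ is an obstruction, as required. Let $r=r_d\geq4$, and
replace $u_d$ by $x_d+v$ as above; note that $v^r=0$. Comparing the
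coefficients of the powers of $x_d$, we find that the solutions of
$(x_d+v)z=0$ are the elements
\[
z=t\sum_{i+j=r-2}x_d^iv^j\qquad\text{with }t\in R_{d-1}\text{ and }v^{r-1}t=0 .
\]
For these, $z^2=x_d^{r-2}v^{r-2}t^2$. So an obstruction exists if and only
if some $t\in R_{d-1}$ satisfies
\begin{equation}\label{eq:t}
v^{r-1}t=0\qquad\text{and}\qquad v^{r-2}t^2\neq0 .
\end{equation}
If $r$ occurs only once among the $r_i$, then $v^{r/2}=0$ and there is no
such $t$, as required.

Otherwise $r_{d-1}=r$. After multiplying $v$ by a unit, we may assume in
\eqref{eq:t} that $v=y+w$, where $y=x_{d-1}$ and $w$ is a unit multiple of
$u_{d-2}$ in $R_{d-2}$. Since $v^r=0$, the conditions \eqref{eq:t} depend
only on $t$ modulo $v$, so we may take $t\in R_{d-2}$. The coefficient of
$y^{r-2}$ in $v^{r-1}t$ is then $wt$, so \eqref{eq:t} forces $wt=0$.
Conversely, if $wt=0$, then $v^{r-1}t=y^{r-1}t=0$ and
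$v^{r-2}t^2=y^{r-2}t^2$. Thus \eqref{eq:t} says exactly that $t$ is an
obstruction in $R_{d-2}$. Deleting the two equal numbers $r_{d-1}$ and
$r_d$ does not affect the parity condition of the theorem, and the
induction is complete.
\end{proof}

\end{document}
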